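\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{General set-up}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\sh}{\operatorname{sh}}

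\title[Lattice $3$-polytopes of width at least three]{A sharp volume bound for lattice $3$-polytopes of width at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a three-dimensional lattice polytope of lattice width at least three with $k\ge 14$ interior lattice points has normalized volume at most $27(k+1)$. The bound is attained for every such $k$, and for $k\ge 15$ we list all polytopes that attain it. Without the assumption on the width, the optimal bound is $36(k+1)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines how large a lattice $3$-polytope with a given number of interior lattice points can be if it does not fit into a slab of lattice width two. The answer holds with finitely many exceptions, and it comes with a description of the extremal polytopes.

\subsubsection*{Volume and Interior Lattice Points}
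By a theorem of Scott~\cite{Sco76}, a lattice polygon with $k\ge 2$ interior lattice points has area at most $2(k+1)$. Hensley~\cite{Hen83} proved that in every dimension the volume is bounded in terms of $k\ge1$, and Zaks, Perles and Wills~\cite{ZPW82} constructed the simplices that are expected to be extremal. In dimension three these are
\[
\conv\bigl(0,\ 2e_1,\ 3e_2,\ 6(k+1)e_3\bigr),
\]
of normalized volume $36(k+1)$. Their maximality for $k=1,2$ follows from the classifications of Kasprzyk~\cite{Kas10} and Balletti--Kasprzyk~\cite{BK16}. Arbitrary $k$ is treated in recent work of Liu, Tang, Tao and Zhang~\cite{LTTZ26}.

\subsubsection*{The Role of the Lattice Width}
These simplices have lattice width two, the least possible for a lattice polytope with an interior lattice point. This raises the question of the optimal bound for wider polytopes.

In the plane, area bounds that depend on the width are due to Averkov--Wagner~\cite{AW12} for $k=0$ and to Bohnert~\cite{Boh23} for $k\ge1$. In dimension three, the case $k=0$ was studied by Averkov--Kr\"umpelmann--Weltge~\cite{AKW17} and Iglesias-Vali\~no--Santos~\cite{IS19}. For general $k$ and width $w>\operatorname{Flt}(3)$, where $\operatorname{Flt}(3)$ is the flatness constant, a covering argument gives $k\ge(1-\operatorname{Flt}(3)/w)^3\vol(P)$, compare~\cite{FL22} and~\cite[Section~5.1]{LTTZ26}. Since $\operatorname{Flt}(3)\ge 2+\sqrt2$ by~\cite{CS20}, this says nothing for $w=3$, and it cannot give the constant $27$ below unless $w\ge9$. To our knowledge, the optimal constant for width at least three has not been determined before.

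Write $\Vol=6\vol$ for the normalized volume and $\Delta$ for the standard triangle.

\begin{theorem*}[Sharp volume bound, Theorem~\ref{thm:main}, Corollary~\ref{cor:main}]
Let $P$ be a lattice $3$-polytope of lattice width at least three with $k\ge14$ interior lattice points. Then
\[
\Vol(P)\le 27(k+1),
\]
and the simplex $\conv(0,3e_1,3e_2,3(k+1)e_3)$ attains this bound. If $P$ has no lattice projection onto $3\Delta$, then $\Vol(P)\le\frac{405}{16}(k+2)$.
\end{theorem*}

For $k\ge15$ the second bound is strictly smaller than the first, and this identifies the cases of equality.

\begin{theorem*}[Maximizers, Corollary~\ref{cor:main}]
For $k\ge15$, the polytopes attaining the bound are, up to unimodular equivalence, the convex hulls of three segments
\[
\{(0,0)\}\times[0,m_0],\qquad \{(3,0)\}\times[\delta,\delta+m_1],\qquad \{(0,3)\}\times[-\delta,-\delta+m_2],
\]
where $\delta\in\{0,1\}$ and $m_0,m_1,m_2$ are non-negative integers with sum $3(k+1)$.
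\end{theorem*}

Some restriction on $k$ is necessary, because the bound fails for $k=1$. We do not decide whether it holds for $2\le k\le13$. In that range we only prove $\Vol(P)\le405$.

The result can also be read as a statement about surfaces. A non-degenerate Laurent polynomial with Newton polytope $P$ defines a surface in $(\C^*)^3$ with Euler characteristic $e=\Vol(P)$ and geometric genus $p_g=k$, see~\cite{Kho78}. So if $p_g\ge14$ and $e>27(p_g+1)$, then the equation is quadratic in one variable after a monomial change of coordinates, and the surface is birationally a double plane.

The proof uses no computer calculation. For width at least four we push the polytope into the corner of the positive orthant. This keeps the volume and does not increase the number of interior lattice points. For width three that step loses too much, and we use instead that the vertices of the two inner slices have small denominators.

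\subsubsection*{Organization of the Paper}
Section~\ref{sec:background} collects notation and tools from convex geometry. Section~\ref{sec:plane} contains the planar estimates that we apply to slices. Polytopes of width at least four are treated in Section~\ref{sec:four}, and those of width three in Section~\ref{sec:three}. In Section~\ref{sec:main} we combine the two cases and determine the maximizers.

\section{Background and Notation}\label{sec:background}

\subsection{Width and Length}
A \emph{convex body} $K\subseteq\R^d$ is a compact convex set with non-empty interior. We write $\vol(K)$ for its Euclidean volume and $i(K)$ for the number of points of $\Z^d$ in its interior. The \emph{width} of $K$ with respect to a linear form $u$ is the length of the interval $u(K)$. The \emph{lattice width} $\wid(K)$ is the minimum of these widths over all non-zero integral forms. For a primitive vector $v\in\Z^d$ we set
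\[
\len(K,v)\coloneqq\max\{t\ge0 : tv\in K-K\}.
\]
We say that a lattice $3$-polytope $P$ \emph{projects onto} a polygon $Q$ if $Q=\pi(P)$ for an affine map $\pi$ with $\pi(\Z^3)=\Z^2$. In this case $Q$ is a lattice polygon and $\wid(Q)\ge\wid(P)$.

Two known results provide long chords.

\begin{lemma}[Minkowski]\label{lem:minkowski}
For every convex body $K\subseteq\R^d$ there is a primitive $v\in\Z^d$ with $\len(K,v)\ge\vol(K)^{1/d}$.
\end{lemma}

\begin{proof}
Put $t=\vol(K)^{1/d}$. By the Brunn--Minkowski inequality, the compact symmetric body $\frac1t(K-K)$ has volume at least $2^d$. Hence it contains a non-zero lattice vector, and therefore a primitive one.
\end{proof}

\begin{theorem}[B\'ar\'any--F\"uredi~\cite{BF01}]\label{thm:BF}
If no line contains more than $\ell+1$ lattice points of a lattice polygon $Q$, then $\wid(Q)\le\frac43\ell+1$.
\end{theorem}

We only need the case $\ell=2$: a lattice polygon of lattice width at least four satisfies $\len(Q,v)\ge3$ for some primitive $v$.

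\subsection{Shaking}
A convex body $B\subseteq\R^d_{\ge0}$ is \emph{anti-blocking} if $x\in B$ and $0\le y\le x$ (coordinatewise) imply $y\in B$. We call the numbers $L_j=\max_{x\in B}x_j$ its \emph{extents}. Such a body contains $\conv(0,L_1e_1,\dots,L_de_d)$.

Blaschke's \emph{shaking} $\sh_j(K)$ of a convex body $K$ moves each chord parallel to $e_j$ along its line until its lower endpoint lies in $\{x_j=0\}$. Freyer and Lucas~\cite{FL22} used repeated shaking to reduce lattice point inequalities to anti-blocking bodies. In the plane, the composition of two shakings is the tilting map of Haase, K\"uronya and Walter~\cite[Section~3.1]{HKW20}. We need the following form of the reduction, which keeps track of the extents. Let $\pi_j$ be the projection to the first $j$ coordinates.

\begin{lemma}\label{lem:shake}
Let $K\subseteq\R^d$ be a convex body. Then $B=\sh_1(\sh_2(\cdots\sh_d(K)))$ is anti-blocking, and
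\[
\vol(B)=\vol(K),\qquad i(B)\le i(K),\qquad L_j=\len(\pi_j(K),e_j)\quad\text{for }1\le j\le d.
\]
\end{lemma}

\begin{proof}
The chord length $\ell$ in direction $e_j$ is a concave function on the projection of $K$ along $e_j$. So $\sh_j(K)$ is a convex body, and it has the same volume as $K$. Over an interior lattice point of the projection, $K$ has at least $\lceil\ell\rceil-1$ interior lattice points, and $\sh_j(K)$ has exactly that many.

Suppose that $K\subseteq\{x_m\ge0\}$ is closed under decreasing $x_m$ towards $0$, for some $m\ne j$. Then $\ell$ is non-increasing in $x_m$, so $\sh_j(K)$ has the same property. It follows that $B$ is anti-blocking.

For the same reason, $K'=\sh_{j+1}(\cdots\sh_d(K))$ contains $\pi_j(K')\times\{0\}$. Since $\pi_j(K')=\pi_j(K)$, we get $\len(K',e_j)=\len(\pi_j(K),e_j)$. This number is the maximum of $x_j$ on $\sh_j(K')$, and the remaining shakings do not change $x_j$.
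\end{proof}

\subsection{Volume from Two Slices}
Let $a(t)$ be the area of the slice $\{x_1=t\}$ of a convex body in $\R^3$. By Brunn's theorem, $\sqrt a$ is concave on its support. The next lemma therefore bounds the volume over $[0,3]$ in terms of two slices.

\begin{lemma}\label{lem:quad}
Let $f\colon[0,3]\to\R_{\ge0}$ be concave. Put $a_1=f(1)^2$, $a_2=f(2)^2$ and $V=\int_0^3f^2$. Then
\begin{enumerate}
\item $V\le\frac95(a_1+a_2)$;
\item $V\le 2a_1+a_2$ if $a_2\le a_1$;
\item $V\le\frac{25}{16}a_1+\frac{15}{8}a_2$ if $a_2\ge\frac{13}{32}a_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_j=f(j)$. We may assume $f_1>0$, since otherwise $f=0$. Choose $s$ with $f(t)\le f_1+s(t-1)$ for all $t$. Evaluating at $t=0$ and $t=2$ gives $0\le f_1-s\le 2f_1-f_2$. Hence
\[
\int_0^{3/2}f^2\le\tfrac98f_1^2+\tfrac38(f_1-s)^2\le\tfrac98f_1^2+\tfrac38(2f_1-f_2)^2 .
\]
The same argument applies on $[\frac32,3]$ with $f_1$ and $f_2$ exchanged. So $\rho=f_2/f_1$ lies in $[\frac12,2]$, and adding the two estimates yields
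\[
V\le 3(1-\rho+\rho^2)\,a_1 .
\]
The three claims now reduce to
\begin{align*}
(2\rho-1)(\rho-2)&\le0 &&\text{on }[\tfrac12,2],\\
(2\rho-1)(\rho-1)&\le0 &&\text{on }[\tfrac12,1],\\
18\rho^2-48\rho+23&\le0 &&\text{on }\bigl[\sqrt{13/32},2\bigr].
\end{align*}
The first two are clear. The last polynomial is convex and is negative at $\rho=0.63$ and at $\rho=2$, and $0.63^2<13/32$.
\end{proof}

\section{Area Bounds for Slices}\label{sec:plane}

In this section we bound the area of a planar convex body in terms of its interior lattice points. The estimates are known, in terms of the lattice width, from Bohnert~\cite{Boh23} for $i\ge1$ and from Averkov--Wagner~\cite{AW12} for $i=0$. Shaking makes the proofs short, so we include them. The row-by-row estimate follows~\cite{Boh23}.

\begin{lemma}\label{lem:chord}
Let $R\subseteq\R^2$ be a convex body and $y$ a primitive integral form. Suppose that the interior of the interval $y(R)$ contains an integer $n$ at distances $\alpha\le\beta$ from the two endpoints. Then
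\[
\area(R)\le\frac{(\alpha+\beta)^2}{2\alpha}\,(i(R)+1).
\]
\end{lemma}

\begin{proof}
We may assume that $y$ is a coordinate. Let $\ell(s)$ be the length of the chord $R\cap\{y=s\}$, and let $\mu$ be the midpoint of $y(R)$. Since $\ell$ is concave and non-negative, $\area(R)\le(\alpha+\beta)\ell(\mu)$ and $\ell(n)\ge\frac{2\alpha}{\alpha+\beta}\ell(\mu)$. Finally, $\ell(n)\le i(R)+1$.
\end{proof}

For $1<\omega\le2$ put
\[
c(\omega)\coloneqq\frac{\omega^2}{2(\omega-1)}.
\]
This function is decreasing, with $c(\frac32)=\frac94$ and $c(2)=2$.

\begin{proposition}\label{prop:plane}
Let $R\subseteq\R^2_{\ge0}$ be anti-blocking, and let $q$ be its smaller extent.
\begin{enumerate}
\item If $1<q\le2$, then $\area(R)\le c(q)\,(i(R)+1)$.
\item If $q>2$, then $i(R)\ge1$ and $\area(R)\le2(i(R)+1)+\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Lemma~\ref{lem:chord} with $\alpha=q-1$ and $\beta=1$.

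For (2), let $q$ be the vertical extent, and let $\ell(s)$ be the length of the horizontal chord at height $s\in[0,q]$. The function $\ell$ is concave and non-increasing. It satisfies $\ell(s)\ge q-s$, because $\ell(0)\ge q$. For an integer $1\le j<q$, the body has $n_j=\lceil\ell(j)\rceil-1$ interior lattice points at height $j$. Let $r$ be the largest such $j$ with $\ell(j)>1$. It exists because $\ell(1)\ge q-1>1$. Put $\varepsilon=\lceil\ell(r)\rceil-\ell(r)$.

The part of $R$ below height $2$ has area at most $2\ell(1)$, and the part between heights $j$ and $j+1$ has area at most $\ell(j)$. For $j\le r$ we have $n_j+1\le2n_j$. So the part below height $r+1$ has area at most
\[
2\ell(1)+\sum_{j=2}^r\ell(j)\le2(n_1+1)+\sum_{j=2}^r(n_j+1)-\varepsilon\le 2(i(R)+1)-\varepsilon .
\]
If $q\le r+1$, we are done. Otherwise $\ell(r+1)\le1$, which forces $q\le r+2$. From concavity and $\ell(r)\ge2-\varepsilon$ we get, for $0\le s\le q-r-1$,
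\[
\ell(r+1+s)\le(1+s)\ell(r+1)-s\ell(r)\le1-(1-\varepsilon)s .
\]
The right-hand side is non-negative on $[0,1]$ and has integral $\frac12(1+\varepsilon)$ there. This bounds the remaining area, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:plane}
Every convex body $R\subseteq\R^2$ with $\wid(R)\ge\frac32$ satisfies $\area(R)\le\frac94(i(R)+1)$.
\end{corollary}

\begin{proof}
We may assume $\area(R)>\frac94$. By Lemma~\ref{lem:minkowski} we can choose a lattice basis with $\len(R,e_2)\ge\frac32$. Lemma~\ref{lem:shake} then reduces the claim to an anti-blocking body whose extents are both at least $\frac32$. For such a body it follows from Proposition~\ref{prop:plane}, since $2(i+1)+\frac12\le\frac94(i+1)$ for $i\ge1$.
\end{proof}

\section{Polytopes of Width at Least Four}\label{sec:four}

We first prove a volume bound for anti-blocking bodies with large extents, see Proposition~\ref{prop:ab}. Shaking along a suitable lattice basis then transfers it to polytopes, see Corollary~\ref{cor:four}.

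\begin{proposition}\label{prop:ab}
Let $B\subseteq\R^3_{\ge0}$ be anti-blocking. Suppose that all three extents are at least $3$ and that two of them are at least $4$. Then
\[
\vol(B)\le4\,i(B)+\tfrac{21}{2}.
\]
\end{proposition}

\begin{proof}
Let $L=L_1$ be the smallest extent. For $0\le t<L$, the slice $B_t=B\cap\{x_1=t\}$ is a planar anti-blocking body. Both of its extents are at least
\begin{equation}\label{eq:extent}
\max(4,L)\cdot(1-t/L)\ \ge\ L-t .
\end{equation}
Its area $a_t$ is non-increasing in $t$. Writing $i_t=i(B_t)$, we have $i(B)=\sum i_t$, where $t$ runs through the integers with $1\le t<L$. By Lemma~\ref{lem:quad}(2),
\begin{equation}\label{eq:start}
\vol(B)\le2a_1+a_2+\int_3^La_t\,dt .
\end{equation}

If both extents of $B_t$ are at least $\omega\in(1,2]$, then Proposition~\ref{prop:plane} gives
\begin{equation}\label{eq:slice}
a_t\le c(\omega)(i_t+1)+\tfrac12 .
\end{equation}
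For $\frac54\le\omega\le2$ we have $\omega c(\omega)\le4$, because $\omega^3-8\omega+8=(\omega-2)(\omega^2+2\omega-4)\le0$. Moreover, $i_t\ge1$ if both extents exceed $2$, and $i_t\ge3$ if both exceed $3$. So \eqref{eq:slice} has the following consequences:
\begin{align}
\omega a_t&\le4i_t+5 &&\text{if both extents are at least }\omega\in[\tfrac54,2],\label{eq:A}\\
a_t&\le4i_t+\tfrac12 &&\text{if both extents exceed }2,\label{eq:B}\\
\tfrac54a_t&\le4i_t &&\text{if both extents exceed }3.\label{eq:C}
\end{align}
By \eqref{eq:extent} and \eqref{eq:A}, we always have $2a_1\le4i_1+5$. In view of \eqref{eq:start}, it remains to show that
\[
W\coloneqq a_2+\int_3^La_t\,dt\ \le\ 4\sum_{2\le t<L}i_t+\tfrac{11}{2}.
\]

\smallskip\noindent
\fbox{$3\le L\le4$:}\quad Put $s=L-2\in[1,2]$, so that $W\le sa_2$. By \eqref{eq:extent}, the extents of $B_2$ are at least $\omega=4s/(s+2)\in[\frac43,2]$. We have
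\[
s\,c(\omega)=\frac{8s^3}{(s+2)(3s-2)}\le4,
\]
since this inequality is equivalent to $(s-2)(2s^2+s-2)\le0$. Now \eqref{eq:slice} gives $W\le4i_2+5$.

\smallskip\noindent
\fbox{$4<L<\frac{17}{4}$:}\quad The extents of $B_2$ exceed $2$. If both extents of $B_3$ are at least $\frac54$, then \eqref{eq:B} and \eqref{eq:A} give
\[
W\le a_2+\tfrac54a_3\le4i_2+4i_3+\tfrac{11}2 .
\]
Otherwise we may assume that the extent $g(t)$ of $B_t$ in direction $e_2$ satisfies $g(3)<\frac54<\frac58g(2)$. As $g$ is concave, $g(2+s)\le(1-\frac38s)\,g(2)$ for $1\le s<L-2$.

For $0\le\theta\le1$, the part of $B_2$ with $x_2\ge(1-\theta)g(2)$ contains the image of $B_2$ under the homothety of ratio $\theta$ centered at $(g(2),0)$. So this part has area at least $\theta^2a_2$. Since $B_{2+s}\subseteq B_2$ as subsets of $\R^2$, we obtain $a_{2+s}\le(1-\frac{9}{64}s^2)a_2$. Therefore
\[
W\le a_2+a_2\int_1^{9/4}\Bigl(1-\frac{9s^2}{64}\Bigr)ds\le2a_2\le4i_2+5 .
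\]

\smallskip\noindent
\fbox{$L\ge\frac{17}{4}$:}\quad Let $r\ge3$ be the integer with $\frac54\le L-r<\frac94$, and put $\omega=\min(L-r,2)$. Monotonicity of $a_t$ gives
\[
W\le\sum_{t=2}^{r-2}a_t+(1+L-r-\omega)\,a_{r-1}+\omega a_r .
\]
For $t\le r-2$ we have $L-t>3$, so $a_t\le4i_t$ by \eqref{eq:C}. The middle term is at most $4i_{r-1}+\frac12$. Indeed, if $L-r\le2$, its coefficient is $1$ and \eqref{eq:B} applies; if $L-r>2$, its coefficient is less than $\frac54$ and \eqref{eq:C} applies. The last term is at most $4i_r+5$ by \eqref{eq:A}. Adding up gives the bound for $W$.
\end{proof}

\begin{corollary}\label{cor:four}
Let $P$ be a lattice $3$-polytope with $\wid(P)\ge4$ and $i(P)=k$. Then $\vol(P)<64$ or $\vol(P)\le4k+\frac{21}2$.
\end{corollary}

\begin{proof}
Assume $\vol(P)\ge64$. By Lemma~\ref{lem:minkowski} we can choose a lattice basis with $\len(P,e_3)\ge4$. The lattice polygon $\pi_2(P)$ has lattice width at least four. By Theorem~\ref{thm:BF}, a unimodular change of the first two coordinates gives $\len(\pi_2(P),e_2)\ge3$. The interval $\pi_1(P)$ has length at least $\wid(P)\ge4$. So Lemma~\ref{lem:shake} produces an anti-blocking body $B$ with extents at least $4$, $3$ and $4$, with $\vol(B)=\vol(P)$ and with $i(B)\le k$. Now apply Proposition~\ref{prop:ab}.
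\end{proof}

\section{Polytopes of Width Three}\label{sec:three}

All interior lattice points of a polytope of width three lie in two parallel slices. If both have lattice width at least $\frac32$, then Corollary~\ref{cor:plane} applies. Lemma~\ref{lem:thin} describes what happens when one of them is thinner, and Proposition~\ref{prop:three} derives the volume bound.

\begin{setup}\label{setup}
Let $P\subseteq\R^3$ be a lattice polytope with $\wid(P)=3$. We choose lattice coordinates $(x,y,z)$ with $x(P)=[0,3]$. For $j=1,2$ we regard $S_j=P\cap\{x=j\}$ as a convex body in the $(y,z)$-plane, and we write $a_j=\area(S_j)$ and $i_j=i(S_j)$. Thus $k=i(P)=i_1+i_2$.
\end{setup}

\begin{definition}\label{def:exc}
We call $S_1$ \emph{ordinary} if $a_1\le\frac94(i_1+1)$. We call it \emph{exceptional} if
\begin{enumerate}
\item there is a primitive integral form on the $(y,z)$-plane with respect to which $S_1$ has width $\frac43$ and $S_2$ has width between $\frac{13}6$ and $\frac83$, and
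\item $a_1\le\frac83(i_1+1)$ and $a_2\ge\frac{13}{32}a_1$.
\end{enumerate}
The same terms apply to $S_2$, with the two indices exchanged.
\end{definition}

\begin{lemma}\label{lem:thin}
In set-up~\ref{setup}, suppose that $P$ does not project onto $3\Delta$. Then each of $S_1$ and $S_2$ is ordinary or exceptional.
\end{lemma}

\begin{proof}
By the symmetry $x\mapsto3-x$ it suffices to treat $S_1$. By Corollary~\ref{cor:plane} we may assume $\wid(S_1)<\frac32$. After a unimodular change of $(y,z)$, this width is attained by $y$.

Let $Q$ be the image of $P$ in the $(x,y)$-plane. It is a lattice polygon of lattice width three, and we write
\[
Q=\{(x,y):0\le x\le3,\ b(x)\le y\le u(x)\}
\]
with $b$ convex and $u$ concave. The interval $I=y(S_1)=[b(1),u(1)]$ has length less than $\frac32$. The numbers $b(0)$ and $u(0)$ are integers. Since $Q$ has no vertex with $0<x<1$, both functions are affine on $[0,1]$. Hence, on all of $[0,3]$,
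\begin{equation}\label{eq:lines}
b(x)\ge b(0)+(b(1)-b(0))x,\qquad u(x)\le u(0)+(u(1)-u(0))x .
\end{equation}
The shears $y\mapsto y+m(x-1)$ with $m\in\Z$ fix $I$. So after moving $I$ by a map $y\mapsto\pm y+n$ with $n\in\Z$, we can always arrange $b(0)=0$.

\smallskip\noindent
\textsc{Step 1.} The interior of $I$ contains an integer.

Otherwise we may assume $I\subseteq[0,1]$ and $b(0)=0$. By \eqref{eq:lines}, $Q$ satisfies $0\le y\le u(0)+(1-u(0))x$. At $x=3$ this gives $u(0)\le1$. If $u(0)=1$, then $Q$ has lattice width one. So $u(0)=0$, and $Q$ lies in the triangle $\{0\le y\le x\le3\}$ and contains $(0,0)$. Its widths with respect to $y$ and $x-y$ are at least three, so it contains $(3,3)$ and $(3,0)$ as well. Then $Q$ is unimodularly equivalent to $3\Delta$, against our assumption.

\smallskip\noindent
\textsc{Step 2.} Either $S_1$ is ordinary, or we may assume $I=[\frac23,2]$.

Let $\alpha\le\beta$ be the distances from an interior integer of $I$ to the endpoints. A boundary point of $Q$ with $x=1$ is a vertex, or it lies on an edge that joins a vertex with $x=0$ to a vertex with $x=2$ or $x=3$. Hence $\alpha,\beta\in\frac12\Z\cup\frac13\Z$. Consider the constant $\gamma=(\alpha+\beta)^2/(2\alpha)$ of Lemma~\ref{lem:chord}, and recall that $\alpha+\beta<\frac32$.

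If $\alpha\ge\frac12$, then $\gamma<\frac94$. If $\alpha=\frac13$ and $\beta\le\frac23$, then $\gamma\le\frac32$. In both cases $S_1$ is ordinary. The only other possibility is $(\alpha,\beta)=(\frac13,1)$. Then $\gamma=\frac83$, so that $a_1\le\frac83(i_1+1)$, and we can move $I$ to $[\frac23,2]$.

\smallskip\noindent
\textsc{Step 3.} If $I=[\frac23,2]$, then $S_1$ is exceptional.

Normalize $b(0)=0$. The edge through $(1,\frac23)$ must end at $(3,2)$, so $b(x)=\frac23x$. In particular $y\ge0$ and $y-x\ge-1$ on $Q$. By \eqref{eq:lines}, $u(x)\le u(0)+(2-u(0))x$, and $u(3)\ge2$ gives $u(0)\le2$. If $u(0)=2$, then $y\le2$ on $Q$. If $u(0)=1$, then $y-x\le1$ on $Q$. Both contradict $\wid(Q)=3$. Hence $u(0)=0$ and $u(x)\le2x$.

Since the width of $Q$ with respect to $y-x$ is at least three, some vertex satisfies $y\ge x+2$. As $y\le2x$, it has $x=2$ or $x=3$. So $u(2)\ge4$ or $u(3)\ge5$, and in either case $u(2)\ge\frac72$ by concavity. Therefore
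\[
\tfrac{13}6\le u(2)-b(2)\le\tfrac83,
\]
which is condition (1) of Definition~\ref{def:exc}.

Let $h$ be the length of a longest chord of $S_1$ parallel to the $z$-axis. Then $a_1\le\frac43h$. The midpoints between this chord and a point of $P\cap\{x=3\}$ form a segment of length $\frac h2$ in $S_2$, again parallel to the $z$-axis. By concavity of the chord length of $S_2$,
\[
a_2\ge\frac12\cdot\frac{13}6\cdot\frac h2\ge\frac{13}{32}\,a_1 .
\]
Together with Step 2, this is condition (2).
\end{proof}

\begin{proposition}\label{prop:three}
In set-up~\ref{setup}, suppose that $P$ does not project onto $3\Delta$. Then $\vol(P)\le\frac{64}5$ or $\vol(P)\le\frac{135}{32}(k+2)$.
\end{proposition}

\begin{proof}
If both slices are ordinary, then Lemma~\ref{lem:quad}(1) gives
\[
\vol(P)\le\tfrac95\cdot\tfrac94\,(k+2)<\tfrac{135}{32}(k+2).
\]
If one slice, say $S_1$, is exceptional and the other is ordinary, then Lemma~\ref{lem:quad}(3) gives
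\[
\vol(P)\le\tfrac{25}{16}\cdot\tfrac83\,(i_1+1)+\tfrac{15}8\cdot\tfrac94\,(i_2+1)\le\tfrac{135}{32}(k+2).
\]
Finally, suppose that both are exceptional, with primitive forms $y_1$ and $y_2$ as in Definition~\ref{def:exc}(1). The slice $S_1$ has width $\frac43$ with respect to $y_1$, and width between $\frac{13}6$ and $\frac83$ with respect to $y_2$. So $y_2\neq\pm y_1$, and the determinant of the two forms is a non-zero integer. It follows that $a_1\le\frac43\cdot\frac83=\frac{32}9$, and the same bound holds for $a_2$. Now Lemma~\ref{lem:quad}(1) gives $\vol(P)\le\frac{64}5$.
\end{proof}

\section{The Sharp Bound and Its Maximizers}\label{sec:main}

It remains to treat the polytopes that project onto $3\Delta$. We begin with the extremal ones.

\begin{example}\label{ex:max}
Let $\delta\in\{0,1\}$, and let $m=(m_0,m_1,m_2)\in\Z_{\ge0}^3$ have sum $3(k+1)$. Denote by $P_{\delta,m}$ the convex hull of
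\[
\{(0,0)\}\times[0,m_0],\qquad \{(3,0)\}\times[\delta,\delta+m_1],\qquad \{(0,3)\}\times[-\delta,-\delta+m_2].
\]
This is the region between the graphs of two affine functions on $3\Delta$. The centroid $(1,1)$ is the only interior lattice point of $3\Delta$, and the chord over it is $[0,k+1]$. Hence $i(P_{\delta,m})=k$ and $\Vol(P_{\delta,m})=27(k+1)$.

An integral form that involves $z$ gives width at least $k+1$ on this chord. The other forms are forms on $3\Delta$, which has lattice width three. So $\wid(P_{\delta,m})=3$ for $k\ge2$. For $\delta=0$ and $m_1=m_2=0$ we obtain the simplex from the introduction.
\end{example}

\begin{theorem}\label{thm:main}
Let $P$ be a lattice $3$-polytope with $\wid(P)\ge3$ and $i(P)=k\ge0$.
\begin{enumerate}
\item If $P$ projects onto $3\Delta$, then $\Vol(P)\le27(k+1)$. Equality holds if and only if $P$ is unimodularly equivalent to one of the polytopes $P_{\delta,m}$.
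\item If $P$ does not project onto $3\Delta$, then $\Vol(P)\le\frac{405}{16}\max(k+2,16)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose lattice coordinates in which $P$ is the region between a convex function $b$ and a concave function $u$ on $3\Delta$. Put $\ell=u-b$. The open chord over the centroid $(1,1)$ contains exactly $k$ lattice points. By Jensen's inequality,
\[
\vol(P)=\int_{3\Delta}\ell\ \le\ \tfrac92\,\ell(1,1)\ \le\ \tfrac92(k+1).
\]

Suppose that both inequalities are equalities. The first forces $\ell$ to be affine. Then $u=b+\ell$ is both concave and convex, so $u$ and $b$ are affine. They take integer values at the vertices of $3\Delta$, because $P$ is a lattice polytope.

The second equality says that an open interval of length $k+1$ contains only $k$ integers, so $b(1,1)\in\Z$. Thus the three vertex values of $b$ have sum divisible by $3$, and those of $\ell$ have sum $3(k+1)$. A translation gives $b(0,0)=0$. Integral shears $z\mapsto z+px+qy$ change $b(3,0)$ and $b(0,3)$ independently by multiples of $3$. So we reach $(b(3,0),b(0,3))=(\delta,-\delta)$ with $\delta\in\{0,\pm1\}$, and exchanging $x$ and $y$ turns $\delta=-1$ into $\delta=1$. Hence $P$ is equivalent to some $P_{\delta,m}$. The converse is Example~\ref{ex:max}.

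(2) By Corollary~\ref{cor:four} and Proposition~\ref{prop:three},
\[
\Vol(P)\le\max\Bigl(384,\ 24k+63,\ \tfrac{384}5,\ \tfrac{405}{16}(k+2)\Bigr).
\]
For $k\le14$ all four numbers are at most $405$. For $k\ge14$ the last one is the largest.
\end{proof}

\begin{corollary}\label{cor:main}
For $k\ge14$, the maximal normalized volume of a lattice $3$-polytope of lattice width at least three with $k$ interior lattice points is $27(k+1)$. For $k\ge15$ the maximizers are, up to unimodular equivalence, exactly the polytopes $P_{\delta,m}$ with $m_0+m_1+m_2=3(k+1)$.
\end{corollary}

\begin{proof}
We have $27(k+1)-\frac{405}{16}(k+2)=\frac{27}{16}(k-14)$. So the claim follows from Theorem~\ref{thm:main} and Example~\ref{ex:max}.
\end{proof}

\begin{remark}
The simplex $\conv(0,4e_1,4e_2,4e_3)$ has lattice width four, one interior lattice point and normalized volume $64>54$. So the bound $27(k+1)$ does have exceptions. By Theorem~\ref{thm:main}, every exception satisfies $k\le13$ and $\Vol(P)\le405$. Lattice polytopes of bounded volume fall into finitely many unimodular equivalence classes~\cite{LZ91}, so there are only finitely many exceptions. We have not determined them.
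\end{remark}

\begin{remark}
For integers $w\ge3$ and $n\ge1$, the simplex $\conv(0,we_1,we_2,nwe_3)$ has lattice width $w$ and $k=n\binom w3-\binom{w-1}2$ interior lattice points. Its normalized volume is
\[
nw^3=\frac{6w^2}{(w-1)(w-2)}\,k+3w^2 .
\]
One may ask whether the right-hand side bounds the normalized volume of all lattice $3$-polytopes of lattice width at least $w$ once $k$ is large. Corollary~\ref{cor:main} is the case $w=3$. We do not know the answer for $w\ge4$.
\end{remark}

\end{document}
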